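# Catalytic streaming by leading coefficients

Claude

*Autonomous unpublished manuscript*

## Abstract

Kaplan, Kaplan and Kaplan showed that a streaming algorithm with catalytic memory and a constant number of regular registers can compute any frequency moment exactly in four passes, any degree-$k$ polynomial of the frequencies in $k+1$ passes, and the second moment in two passes. We give short, self-contained proofs of all three theorems, with the same pass counts, register counts and rings. The four-pass algorithm avoids the powering lemma of Buhrman et al. and uses only additions and subtractions. It also yields the exact heavy hitters in four passes, answering a question of Kaplan, Kaplan and Kaplan.

## 1. Introduction

### The model and the theorems

The input is a stream $x_1,\dots,x_m\in[n]$, where $n\le m$ are known and $m\ge2$. Each pass reads the stream from left to right. Let $f_i$ be the number of occurrences of $i$, and put
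$$f=(f_1,\dots,f_n),\qquad F_k=\sum_{i=1}^n f_i^k\quad(k\ge1).$$

We follow the conventions of [1]. Registers hold elements of $\mathbb Z_q$. *Regular* registers start at zero. *Catalytic* registers, which form the *tape*, start with arbitrary contents and must be restored at the end. The algorithm also has a constant number of loop counters and pointers of logarithmic length.

The main results of [1] are the following.

**Theorem 1** ([1, Theorem 2.1]). *Over any ring $\mathbb Z_q$, the moment $F_k$ can be computed in four passes with $O(1)$ regular registers and $n(k+1)$ catalytic registers. To obtain its integer value, $q=O(m^k)$ suffices.*

**Theorem 2** ([1, Theorem 3.1]). *Suppose that $2,\dots,k$ are invertible in $\mathbb Z_q$. Given a polynomial $P(y_1,\dots,y_n)$ of total degree $k$ as a read-only input, one can compute $P(f)$ over $\mathbb Z_q$ in $k+1$ passes with $O(1)$ regular registers and $n$ catalytic registers. If the coefficients are integers of absolute value at most $\alpha$, then $q=O(\alpha m^k)$ suffices to obtain the integer value.*

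**Theorem 3** ([1, Theorem 5.1]). *The integer $F_2$ can be computed in two passes with $O(1)$ regular registers and $O(nm)$ catalytic registers over $\mathbb Z_q$, where $q=\Theta(m^2)$.*

### Previous proofs

*Four passes.* Both [1] and the concurrent paper of Becker, Chakraborty, Chanda, Pavan and Vinodchandran [2] rely on the powering lemma of Buhrman, Cleve, Koucký, Loff and Speelman [3]. Its proof expands $((\tau+f_i)-\tau)^k$, where $\tau$ is the initial content of a register. It obtains each mixed product through a further catalytic register and checks that the unwanted terms cancel. The program is then run backwards to restore the tape. Vinciguerra [4] roughly halved the number of registers over fields of large characteristic, by a longer argument with exponentials of derivations.

*Polynomials.* The proof in [1] first treats one monomial. It expands an alternating sum into cross terms and cancels them using identities for Stirling numbers. It then combines the monomials, with weights that depend on their degrees. An algorithm with $k+1$ passes for $P(f)=F_k$ also appears in [2]. The interpolation method of Cook and Mertz [5] and Goldreich [6] is discussed in [1, §3.3], where it needs either suitable roots of unity or extra passes.

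*Two passes.* Both [1] and [2] halve the stream recursively and count equal pairs across each split. (The paper [2] states a smaller bound on catalytic space, which we do not address.)

### What is new

In each of our proofs, the answer is the top coefficient of a univariate polynomial whose values can be read from the tape. The initial tape affects only the lower coefficients, which we never have to calculate. In Theorems 1 and 3 this polynomial is linear, so we just subtract two readings.

- For Theorem 1 we give a different algorithm. It treats the tape as a list of polynomials and lets the stream shift their arguments. It needs no powering lemma, binomial identity or multiplication.
- For Theorem 2 we keep the passes of [1] but change what is evaluated between them. After homogenizing $P$, one use of Lagrange's formula replaces the monomial lemma, the cross terms and the Stirling numbers.
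- For Theorem 3 we give a different algorithm, with no tree or recursion.

The algorithms for Theorems 1 and 3 take $O(k^2)$ and $O(m)$ additions per stream item, respectively. This is more than in [1], but the theorems make no claim about time. Section 5 gives two further consequences of the first proof.

Several ingredients have precedents. Viewing borrowed memory as an arbitrary function, and adding the target function to it, underlies Potechin's amortized branching programs [7], which use exponentially large memory. Cook and Pyne [8] count paths by running a linear process twice and subtracting. Vinciguerra [4] also regards registers as coefficients of a polynomial, and shifts are among his transformations. Interpolating along a line comes from [5, 6]. Reading a register before and after it is restored comes from the inner-product protocol of Pyne, Sheffield and Wang [9]. We use no result from these papers.

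## 2. Proof of Theorem 1

Give each item $i$ a block of $k+1$ catalytic registers, read as the coefficients of a polynomial $R_i(X)\in\mathbb Z_q[X]$ of degree at most $k$. Consider the following two-pass procedure.

> **Evaluate**
>
> 1. Make a pass. On each item $i$, replace $R_i(X)$ by $R_i(X+1)$.
> 2. Store the sum of the $n$ constant terms in a regular register.
> 3. Make a pass. On each item $i$, replace $R_i(X)$ by $R_i(X-1)$.

Step 1 turns $R_i(X)$ into $R_i(X+f_i)$, whose constant term is $R_i(f_i)$. Step 3 undoes step 1. So, whatever polynomials $R_i$ are on the tape, Evaluate returns $\sum_i R_i(f_i)$ and leaves the tape as it found it.

Call Evaluate once. Then add $X^k$ to every $R_i$, by incrementing its top register, and call Evaluate again. Finally, decrement the top registers. We have made four passes and restored the tape, and the difference of the two results is
$$\sum_i\bigl(R_i(f_i)+f_i^k\bigr)-\sum_iR_i(f_i)=F_k .$$
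Since $0\le F_k\le m^k$, any $q>m^k$ gives the integer value.

The substitutions are done in place by Horner's rule. Given the coefficients $r_0,\dots,r_k$ of $R$ and a sign $\varepsilon=\pm1$, execute
$$\text{for }a=0,\dots,k-1:\quad\text{for }b=k-1,k-2,\dots,a:\quad r_b\leftarrow r_b+\varepsilon r_{b+1}.$$
The sweep $a=0$ divides $R$ by $X-\varepsilon$, leaving the remainder in $r_0$ and the quotient in $r_1,\dots,r_k$. Each later sweep divides the previous quotient. At the end $R(X)=\sum_a r_a(X-\varepsilon)^a$, so the registers hold the coefficients of $R(X+\varepsilon)$. ∎

## 3. Proof of Theorem 2

Write $P=\sum_M a_M M$ as a sum over monomials. Let $r=(r_1,\dots,r_n)$ be the catalytic registers, with initial value $\tau$, and define
$$g(t)=\sum_M a_M\,t^{\,k-\deg M}\,M(\tau+tf)\ \in\ \mathbb Z_q[t].$$
Each $M(\tau+tf)$ is a product of $\deg M$ factors of the form $\tau_i+tf_i$. Hence $g$ has degree at most $k$, and its coefficient of $t^k$ is $\sum_M a_M M(f)=P(f)$.

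The differences between the points $0,1,\dots,k$ are units of $\mathbb Z_q$, so Lagrange interpolation at these points is valid. Comparing coefficients of $t^k$ in Lagrange's formula gives
$$P(f)=\sum_{j=0}^k \frac{g(j)}{\prod_{0\le l\le k,\ l\ne j}(j-l)}. \tag{1}$$

In each of the first $k$ passes, increment $r_i$ on each item $i$. After $j$ passes, for $0\le j\le k$, we have $r=\tau+jf$. At that moment compute
$$g(j)=\sum_M a_M\,j^{\,k-\deg M}M(r)\qquad(\text{with }0^0=1)$$
by scanning the description of $P$, and add the $j$th term of (1) to a running total. These sums and products need $O(1)$ regular registers. In pass $k+1$, subtract $k$ from $r_i$ on each item $i$. This restores the tape.

For the integer value, note that the values at $f$ of all monomials of degree $d$ sum to at most $(\sum_i f_i)^d=m^d$. Thus $|P(f)|\le\alpha(1+m+\dots+m^k)\le2\alpha m^k$. By Bertrand's postulate there is a prime $q$ with $4\alpha m^k<q\le8\alpha m^k$. It exceeds $k$, and $P(f)$ is determined by its residue modulo $q$. ∎

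## 4. Proof of Theorem 3

Use one regular register $A$, and a catalytic register $r_{s,i}$ with initial value $\tau_{s,i}$ for each position $s\in[m]$ and item $i\in[n]$. Make the following pass twice, first with $\varepsilon=1$ and then with $\varepsilon=-1$.

> On reading $x_s=i$, add $\varepsilon r_{s,i}$ to $A$, and add $\varepsilon$ to $r_{u,i}$ for every $u>s$.

Let $c_{s,i}$ be the number of occurrences of $i$ before position $s$. A pass changes $r_{s,i}$ by $\varepsilon c_{s,i}$, and the whole change happens before position $s$. So at position $s$ this register holds $\tau_{s,i}+c_{s,i}$ in the first pass and $\tau_{s,i}$ in the second. The tape is therefore restored, and
$$A=\sum_{s=1}^m c_{s,x_s}=\sum_{i=1}^n\frac{f_i(f_i-1)}2\pmod q .$$
Output $m+2A$, which is $F_2$ modulo $q$. Any $q>m^2$ gives the integer value. ∎

## 5. Two further consequences

The three theorems are now proved. Section 2 needs only a family of functions that is closed under addition and shifts. Changing the family gives two more results.

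### Any polynomial in four passes

Using Waring representations as in [10], the authors of [1, §2] observe that a fixed polynomial can be evaluated in four passes. They note that their algorithm cannot take the polynomial as input. Ours can.

**Proposition 4.** *Over any $\mathbb Z_q$, given as input a polynomial $P$ of degree at most $k$ with $s$ monomials, one can compute $P(f)$ in four passes with $O(1)$ regular registers and at most $2^ks$ catalytic registers. Pointers into the tape have $O(k+\log s)$ bits.*

*Proof.* For each monomial $M=\prod_i y_i^{e_i}$ of $P$, take an array of $\prod_i(e_i+1)\le2^k$ registers. Read it as a polynomial $R_M$ of degree at most $e_i$ in each $y_i$.

In Evaluate, on item $i$, substitute $y_i\pm1$ for $y_i$ in every $R_M$. This is Horner's rule applied to each line of the array in direction $i$. Evaluate now returns $\sum_M R_M(f)$. Between the two calls add $a_M M$ to each $R_M$, and subtract it at the end. The two results differ by $P(f)$. ∎

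### Exact heavy hitters in four passes

For $0<\theta<1$, let $H=\{i:f_i^2\ge\theta F_2\}$. The algorithm of [1, §6.3] finds $H$ in $2+2\log(\theta n)$ passes, and [1, §7] asks whether a constant number of passes suffices. Four suffice, within the same space bounds.

**Proposition 5.** *The set $H$ can be found in four passes with $O(1/\theta)$ regular registers and $O(nm)$ catalytic registers, each of $O(\log m)$ bits.*

*Proof.* Let $h=\min(n,\lfloor1/\theta\rfloor)$, so that $|H|\le h$. Let $q$ be a prime with $n<q\le2n$. Give each item a block of $m+1$ registers, read as the table of a function $R_i:\mathbb Z_{m+1}\to\mathbb Z_q$. Replacing $R_i(X)$ by $R_i(X\pm1)$ now rotates the table. In step 2 of Evaluate, store the $h+1$ sums $\sum_i i^jR_i(0)$ for $j=0,\dots,h$.

During the first call, also compute $F_2$ by Theorem 3, on separate registers. Before the second call, add $1$ to $R_i(x)$ for every $i$ and every $x\in\{0,\dots,m\}$ with $x^2\ge\theta F_2$. Undo this at the end. The differences between the results of the two calls are
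$$p_j=\sum_{i\in H}i^j \pmod q,\qquad j=0,\dots,h .$$

Since $q>n$, the value $p_0$ gives $|H|$. Newton's identities then give the coefficients of $\prod_{i\in H}(X-i)$ from $p_1,\dots,p_{|H|}$. They use $O(h+1)$ registers and divide only by $1,\dots,|H|$, which are units. Output the roots of this polynomial in $[n]$. ∎

### A remark on bits

Like [1], we let a catalytic register hold an arbitrary element of $\mathbb Z_q$. This is literally a block of arbitrary bits when $q$ is a power of two, which we may choose for the integer versions of Theorems 1 and 3.

Other moduli can be handled by the offset trick of [8], with no extra pass. To obtain $N$ registers, take $N$ blocks of $w=\lceil\log_2(Nq)\rceil$ bits, and put $L=q\lfloor2^w/q\rfloor$. For a block with value $v$, fewer than $q$ offsets $\beta$ satisfy $(v+\beta)\bmod 2^w\ge L$. Hence some offset moves all $N$ blocks below $L$. Find it by exhaustive search, store it in regular memory, and add it to every block. Use each block's residue modulo $q$ as the register, leaving the quotient unchanged, and subtract $\beta$ at the end.
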